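\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\kk}{\mathbf k}
\newcommand{\cO}{\mathscr O}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

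\title{Finite abelian subgroups of real Cremona groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to isomorphism, the finite abelian $2$-subgroups of the real Cremona group of every rank $n$: they are exactly the finite abelian $2$-subgroups of $\OO(2)^n$. The same criterion holds for a finite abelian group of any order, provided that its least invariant factor greater than $2$ lies outside a finite set depending only on $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classification problem}
Let $\Cr_n(\kk)=\Bir(\PP^n_\kk)$ be the Cremona group of rank $n$ over a field $\kk$. Which finite abelian groups does it contain? For the complex plane there is a complete answer; the elementary abelian groups were found by Beauville \cite{Bea}.

\begin{thm}[J. Blanc \cite{Bla}]\label{thm: Blanc}
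Up to isomorphism, the finite abelian subgroups of $\Cr_2(\CC)$ are
\[
\ZZ/l\times\ZZ/m,\quad \ZZ/2m\times(\ZZ/2)^2,\quad (\ZZ/2)^4,\quad (\ZZ/4)^2\times\ZZ/2,\quad (\ZZ/3)^3,
\]
where $l,m\geqslant 1$.
\end{thm}

The first three types act on $\PP^1\times\PP^1$ factor by factor. The last two come from del Pezzo surfaces of Fermat type. In rank $3$ the problem already leads deep into the geometry of singular Fano threefolds, see \cite{Pro} and \cite{Log}. In arbitrary rank one has a bound on the number of generators. For $p>n+1$ it was obtained by Xu \cite{Xu} from a fixed point theorem of Haution \cite{Hau}; see \cite{Hau2} for later developments.

\begin{thm}[J. Koll\'ar, Z. Zhuang \cite{KZ}]\label{thm: KZ}
If a finite abelian $p$-group of rank $r$ acts faithfully on a complex rationally connected variety of dimension $n$, then $r\leqslant pn/(p-1)$.
\end{thm}

Over $\RR$, Yasinsky classified the subgroups of odd order in $\Cr_2(\RR)$ \cite{Yas1} and bounded the number of generators of its abelian $p$-subgroups \cite[Appendix A]{Yas2}. These results rest on the classification of minimal real rational surfaces, which has no usable analogue in high dimension.

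\subsection{Main results}
For $p=2$, Theorem \ref{thm: KZ} gives $r\leqslant 2n$, and this value is attained over $\RR$. It does not say which groups of rank at most $2n$ occur. We answer this question for all $n$.

\begin{thm}\label{thm: 2-groups}
Let $A=(\ZZ/2)^b\times\ZZ/d_1\times\dots\times\ZZ/d_s$, where each $d_i\geqslant 4$ is a power of $2$. For $n\geqslant 1$ the following conditions are equivalent.
\begin{enumerate}
\item $A$ embeds into $\Cr_n(\RR)$.
\item $A$ embeds into $\Bir(X)$ for some real rationally connected variety $X$ of dimension $n$.
\item $2s+b\leqslant 2n$.
\item $A$ embeds into $\OO(2)^n$.
\end{enumerate}
\end{thm}

The variety in (2) is not required to have real points. Over $\CC$ the equivalence fails, and the discrepancy grows linearly with the rank.

\begin{ex}\label{ex: Fermat}
The group $(\ZZ/4)^2\times\ZZ/2$ acts diagonally on the complex rational surface $w^2=x^4+y^4+1$. Taking products, we get
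\[
(\ZZ/4)^{2m}\times(\ZZ/2)^m\subset\Cr_{2m}(\CC).
\]
By Theorem \ref{thm: 2-groups}, this group embeds into $\Cr_n(\RR)$ if and only if $n\geqslant 5m/2$. Theorem \ref{thm: KZ} only gives $n\geqslant 3m/2$.
\end{ex}

We now pass to groups of arbitrary order. The invariant factor decomposition of a finite abelian group can be written as
\begin{equation}\label{eq: invariant factors}
A\cong(\ZZ/2)^b\times\ZZ/d_1\times\dots\times\ZZ/d_s,\qquad d_1\geqslant 3,\quad d_1\mid d_2\mid\dots\mid d_s,
\end{equation}
where all $d_i$ are even if $b>0$.

\begin{thm}\label{thm: general}
For every $n\geqslant 1$ there is a constant $C(n)$ such that conditions {\rm (1)--(4)} of Theorem \ref{thm: 2-groups} are equivalent for the group \eqref{eq: invariant factors} in each of the following cases:
\[
\text{\rm (a) } s\leqslant 1;\qquad \text{\rm (b) } 4\mid d_1;\qquad \text{\rm (c) } d_1>C(n).
\]
\end{thm}

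The main step is Theorem \ref{thm: parity}. It says that if an abelian group of exponent dividing $4$ and of order greater than $4^n$ acts faithfully on a smooth projective real $n$-fold, then every equivariant coherent sheaf has even Euler characteristic.

Induction on the support is a familiar way to study the divisibility of Euler characteristics, see \cite{ELW} and \cite{Hau}. Here the real structure helps in two ways. Subvarieties moved by $A\times\Gal(\CC/\RR)$ contribute even numbers. Along the remaining ones, the normal representation is defined over a field without $\sqrt{-1}$, so it has small image. The corresponding restriction at a real fixed point of a surface is used in \cite{Yas1,Yas2}. The minimal model program is needed only in case (c), where we follow the strategy of Prokhorov and Shramov \cite{PS}.

\subsection{Some comments on the remaining groups}
Theorem \ref{thm: general} falls short of a classification of all finite abelian subgroups of $\Cr_n(\RR)$. For each $n$ it omits the groups with $s\geqslant 2$ and $d_1$ in a finite set of integers not divisible by $4$. We do not compute $C(n)$. In particular, we do not decide for general $n$ whether $\Cr_n(\RR)$ contains $(\ZZ/3)^{n+1}$. Remark \ref{rem: odd} shows where our argument breaks down at odd primes.

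Section \ref{sec: prelim} contains preliminaries on group actions and equivariant sheaves. Section \ref{sec: parity} proves the parity theorem, and Section \ref{sec: odd} deals with elements of odd order. The classification is deduced in Section \ref{sec: classification}.

\subsection{Notation and conventions}
\begin{itemize}
\item From now on, $\kk$ is $\RR$ or $\CC$, and $\Gamma=\Gal(\CC/\kk)$.
\item Varieties are geometrically integral. Groups act by $\kk$-automorphisms.
\item A variety $X$ is \emph{rationally connected} if a smooth projective model of $X_\CC$ is. This property passes to images under dominant rational maps.
\item An \emph{$A$-sheaf} is an $A$-equivariant coherent sheaf. On a projective $\kk$-scheme we put $\chi(\cF)=\sum(-1)^i\dim_\kk H^i(\cF)$.
\item A finite abelian group is \emph{$\kk$-admissible} if its exponent divides $4$ when $\kk=\RR$, and divides $2$ when $\kk=\CC$. Subgroups and quotients of such groups are $\kk$-admissible.
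\end{itemize}

\section{Some auxiliary results}\label{sec: prelim}

\subsection{Equivariant models}\label{subsec: models}
We use the following standard facts in characteristic zero.

A reduced projective scheme with an action of a finite group has an equivariant projective resolution of singularities \cite{BM}. Consequently, a finite group $G\subset\Bir(X)$ acts biregularly on a smooth projective model of $X$: normalize a projective model of $\kk(X)^G$ in $\kk(X)$, and resolve.

The number $\chi(\cO_X)$ is a birational invariant of smooth projective varieties. If $X$ is smooth, projective and rationally connected, then $H^i(X,\cO_X)=0$ for $i>0$, by \cite[IV.3.8]{Kol} and Hodge symmetry. In particular $\chi(\cO_X)=1$.

\subsection{Pointwise stabilizers}

\begin{lem}\label{lem: stabilizer}
Let a $\kk$-admissible group $N$ act faithfully on a smooth variety $X$. Suppose that $N$ acts trivially on an invariant, geometrically integral closed subvariety $W$ of codimension $c$. Then $|N|\leqslant 2^c$.
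\end{lem}
\begin{proof}
Let $(R,\mathfrak m)$ be the local ring of $X$ at the generic point of $W$, and put $F=R/\mathfrak m=\kk(W)$. The group $N$ acts $F$-linearly on the $c$-dimensional space $\mathfrak m/\mathfrak m^2$.

This representation is faithful. Indeed, an element of its kernel acts trivially on every $\mathfrak m^j/\mathfrak m^{j+1}$, hence unipotently on every $R/\mathfrak m^j$. Being of finite order in characteristic zero, it acts trivially on every $R/\mathfrak m^j$, and so on $R$ and on $X$.

If $\kk=\CC$, then $N$ is conjugate to a group of diagonal matrices with entries $\pm1$, and we are done. If $\kk=\RR$, then $\sqrt{-1}\notin F$, because $W$ is geometrically integral. The algebra $F[N]$ is then a product of copies of $F$ and $F(\sqrt{-1})$. So an irreducible representation of $N$ over $F$ either has dimension $1$ and image of order at most $2$, or has dimension $2$ and image of order $4$. Decomposing $\mathfrak m/\mathfrak m^2$ into irreducible summands gives $|N|\leqslant 2^c$.
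\end{proof}

\subsection{Equivariant sheaves}
Let $A$ be a finite group acting on a projective $\kk$-scheme $X$. We call an invariant reduced closed subscheme \emph{$A$-irreducible} if $A$ permutes its irreducible components transitively. The next two lemmas are the usual d\'evissage.

\begin{lem}\label{lem: devissage}
Let $\cF$ be an $A$-sheaf on $X$. Then $\chi(\cF)$ is an integral linear combination of numbers $\chi(\cG)$, where $\cG$ is an $A$-sheaf on an equivariant projective resolution of an $A$-irreducible subscheme $W\subset\Supp\cF$.
\end{lem}
\begin{proof}
We use Noetherian induction on $S=\Supp\cF$, taken with its reduced structure. Filtering $\cF$ by the powers of the ideal of $S$, we may assume that $\cF$ is an $\cO_S$-module. Let $f\colon\widetilde S\to S$ be an equivariant projective resolution. It is a disjoint union of resolutions of $A$-irreducible subschemes. The Leray spectral sequence gives
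\[
\chi(f^*\cF)=\sum_i(-1)^i\chi(R^if_*f^*\cF).
\]
The sheaves $R^if_*f^*\cF$ with $i>0$, and the kernel and cokernel of $\cF\to f_*f^*\cF$, are $A$-sheaves supported on proper closed subsets of $S$. The induction hypothesis applies to them.
\end{proof}

\begin{lem}\label{lem: generic}
Suppose that $X$ is integral and that $A$ acts faithfully. Let $\cF$ be an $A$-sheaf of generic rank $r\geqslant 0$. Then $\chi(\cF)-r\chi(\cO_X)$ is an integral linear combination of Euler characteristics of $A$-sheaves whose supports are different from $X$.
\end{lem}
\begin{proof}
The generic stalk $\cF_\eta$ is a $\kk(X)$-vector space with a semilinear action of $A=\Gal(\kk(X)/\kk(X)^A)$. By Galois descent it has an invariant basis. This basis defines an equivariant map from $\cO_X^{\oplus r}$ to the constant sheaf $\cF_\eta$. Let $\cG$ be the sum of the images of $\cO_X^{\oplus r}$ and $\cF$ in this constant sheaf. Then $\cG$ is an $A$-sheaf, and the equivariant maps $\cO_X^{\oplus r}\to\cG\leftarrow\cF$ are isomorphisms at the generic point. Their kernels and cokernels are the required sheaves.
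\end{proof}

An element acting trivially on a subvariety can still act nontrivially on a sheaf supported there. The following lemma shows that this does not affect parity.

\begin{lem}\label{lem: kernel}
Let $A$ be $\kk$-admissible, and let $N\subset A$ be a subgroup acting trivially on $X$. If every $A/N$-sheaf on $X$ has even Euler characteristic, then so does every $A$-sheaf.
\end{lem}
\begin{proof}
By induction on $|N|$, it suffices to treat the case $N=\langle g\rangle\cong\ZZ/2$. An $A$-sheaf splits into $A$-sheaves $\cF_+\oplus\cF_-$, where $g$ acts on $\cF_\pm$ as $\pm1$. The first summand is an $A/N$-sheaf, so $\chi(\cF_+)$ is even.

If $g$ is not a square in $A$, there is a character $\varepsilon\colon A\to\{\pm1\}$ with $\varepsilon(g)=-1$. Then $\cF_-\otimes\varepsilon$ is an $A/N$-sheaf, so $\chi(\cF_-)$ is even.

If $g=h^2$, then $\kk=\RR$. The element $h$ acts on each real vector space $H^i(X,\cF_-)$ with square $-1$. So all these spaces have even dimension.
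\end{proof}

\begin{lem}\label{lem: components}
Let a finite $2$-group $A$ act on a smooth projective $\kk$-scheme $W$, transitively on its connected components. If $W_\CC$ is disconnected, then every $A$-sheaf $\cG$ on $W$ has even Euler characteristic.
\end{lem}
\begin{proof}
The $2$-group $A\times\Gamma$ permutes the connected components of $W_\CC$ transitively. Their number is therefore a power of $2$, and it is not $1$. Since $\cG_\CC$ is equivariant under $A\times\Gamma$, its restrictions to these components all have the same Euler characteristic. Finally, $\chi(\cG)=\chi(\cG_\CC)$ by flat base change.
\end{proof}

\section{Groups of exponent four}\label{sec: parity}

No assumption of rational connectedness is made in the next theorem. Its new content is the real case. The complex case recovers Theorem \ref{thm: KZ} for $p=2$. We carry it along because the proof is the same and assertion (i) is needed later.

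\begin{thm}\label{thm: parity}
Let a $\kk$-admissible group $A$ act faithfully on a smooth projective variety $X$ of dimension $n$ over $\kk$, and let $\cF$ be an $A$-sheaf on $X$.
\begin{enumerate}
\item[(i)] If $|A|\geqslant 4^n$, then $\chi(\cF)\equiv\rk(\cF)\,\chi(\cO_X)\pmod 2$.
\item[(ii)] If $|A|>4^n$, then $\chi(\cF)$ is even.
\end{enumerate}
\end{thm}
\begin{proof}
We argue by induction on $n$, for all $X$ and $A$ simultaneously. If $n=0$, then $X$ is a $\kk$-point and $A$ is trivial, so (i) is clear and (ii) is vacuous. Let $n\geqslant 1$, and assume (ii) in all smaller dimensions.

\medskip
\noindent{\sc Proof of} (i). By Lemmas \ref{lem: generic} and \ref{lem: devissage}, it is enough to prove that $\chi(\cG)$ is even whenever $\cG$ is an $A$-sheaf on an equivariant projective resolution $\widetilde W$ of an $A$-irreducible subscheme $W\subsetneq X$.

If $\widetilde W_\CC$ is disconnected, this is Lemma \ref{lem: components}. Otherwise $W$ is geometrically integral. Let $c\geqslant1$ be its codimension, and let $N$ be the kernel of the action of $A$ on $W$. Then $A/N$ acts faithfully on the smooth projective variety $\widetilde W$ of dimension $n-c$. By Lemma \ref{lem: stabilizer},
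\[
|A/N|\geqslant 4^n/2^c>4^{n-c}.
\]
By the induction hypothesis, every $A/N$-sheaf on $\widetilde W$ has even Euler characteristic. Lemma \ref{lem: kernel} now shows that $\chi(\cG)$ is even.

\medskip
\noindent{\sc Proof of} (ii). In view of (i), it suffices to show that $\chi(\cO_X)$ is even. We first find a subgroup
\[
A'\times\langle g\rangle\subset A,\qquad |A'|\geqslant 4^n,\qquad \langle g\rangle\cong\ZZ/2.
\]
Write $A\cong(\ZZ/4)^a\times(\ZZ/2)^b$ and note that $|A|\geqslant 2\cdot4^n$. If $b>0$, split off one factor $\ZZ/2$. If $b=0$, then $a\geqslant n+1$. In this case let $A'$ be the product of the first $a-1$ factors, and let $g$ be the involution in the last one.

The group $A'$ acts faithfully on the variety $X/\langle g\rangle$, because $A'\cap\langle g\rangle$ is trivial. Let $Y$ be an $A'$-equivariant projective resolution of this quotient. Resolving the graph of $X\dashrightarrow Y$ equivariantly, we obtain a smooth projective variety $X'$ birational to $X$ and an $A'$-equivariant morphism $\pi\colon X'\to Y$, generically finite of degree $2$.

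The $A'$-sheaf $R^i\pi_*\cO_{X'}$ has rank $2$ for $i=0$ and rank $0$ for $i>0$. Assertion (i), already proved in dimension $n$, applies to $(Y,A')$ and gives
\[
\chi(\cO_X)=\chi(\cO_{X'})=\sum_i(-1)^i\chi(R^i\pi_*\cO_{X'})\equiv 2\chi(\cO_Y)\equiv0\pmod 2.\qedhere
\]
\end{proof}

\begin{cor}\label{cor: order}
Let $X$ be a rationally connected variety of dimension $n$ over $\kk$. Every $\kk$-admissible subgroup of $\Bir(X)$ has order at most $4^n$.
\end{cor}
\begin{proof}
Pass to a smooth projective model on which the subgroup acts biregularly. There $\chi(\cO_X)=1$, so the claim follows from Theorem \ref{thm: parity}(ii).
\end{proof}

\begin{rem}\label{rem: odd}
The proof discards a pair of complex conjugate subvarieties because its contribution is even. Such a pair cannot be discarded modulo an odd prime. For example, regard the complex Fermat cubic surface as a scheme over $\RR$. It has a faithful action of $(\ZZ/3)^3$, while its structure sheaf has Euler characteristic $2$, which is prime to $3$.
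\end{rem}

\section{Groups with elements of odd order}\label{sec: odd}

Throughout this section $X$ is a rationally connected variety of dimension $n$ over $\CC$. We show that commuting elements of odd order lower the bound on the $2$-rank.

\subsection{One cyclic factor}

\begin{prop}\label{prop: cyclic}
If $(\ZZ/2)^u\times\ZZ/p\subset\Bir(X)$ for an odd prime $p$, then $u\leqslant 2n-1$.
\end{prop}
\begin{proof}
Write the group as $E\times\langle g\rangle$, where $E=(\ZZ/2)^u$, and suppose that $u\geqslant2n$. Choose smooth projective equivariant models of $X$ and of $Y=X/\langle g\rangle$ such that the quotient map $\pi\colon X\to Y$ is a morphism. The group $E$ acts faithfully on $Y$.

For a $p$-th root of unity $\zeta$, let $\cF^i_\zeta\subset R^i\pi_*\cO_X$ be the summand on which $g$ acts as $\zeta$. It is an $E$-sheaf, of rank $1$ for $i=0$ and of rank $0$ for $i>0$. By the Leray spectral sequence and Theorem \ref{thm: parity}(i),
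\[
\sum_i(-1)^i\dim H^i(X,\cO_X)_\zeta=\sum_i(-1)^i\chi(\cF^i_\zeta)\equiv\chi(\cO_Y)\pmod 2.
\]
The right-hand side does not depend on $\zeta$. The left-hand side equals $1$ for $\zeta=1$ and $0$ otherwise, a contradiction.
\end{proof}

\subsection{Large cyclic factors}
We need three results from the minimal model program. Let $G\subset\Bir(X)$ be finite.
\begin{itemize}
\item $X$ is $G$-equivariantly birational to a projective variety with terminal singularities admitting an equivariant morphism with connected fibres onto a normal variety $S$, such that $\dim S<n$ and the anticanonical divisor is relatively ample. This follows from \cite{BCHM}; see \cite{PS} for the equivariant setting.
\item Fano varieties with terminal singularities are rationally connected \cite{Zha}.
\item Fano varieties of dimension $n$ with terminal singularities form a bounded family \cite[Theorem 1.1]{Bir}. Thus there are integers $m,M,D$, depending only on $n$, such that for each such variety $-mK_X$ is a very ample Cartier divisor with $h^0(-mK_X)\leqslant M$ and $(-mK_X)^n\leqslant D$.
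\end{itemize}

\begin{prop}\label{prop: large}
There is a constant $c(n)$ with the following property. If $q>c(n)$ is a power of an odd prime and
\[
G=(\ZZ/2)^u\times(\ZZ/q)^v\subset\Bir(X),
\]
then $v\leqslant n$ and $u+v\leqslant 2n$.
\end{prop}
\begin{proof}
Put $E=(\ZZ/2)^u$ and $B=(\ZZ/q)^v$. We construct a non-decreasing sequence $c(n)$ by induction, starting from $c(0)=1$ and requiring $c(n)\geqslant c(n-1)^2$. For $n\geqslant1$, replace $X$ by a model with a morphism $X\to S$ as above.

\medskip
\noindent{\sc Case $\dim S>0$.} Let $E_0\times B_0$ be the kernel of the action of $G$ on $S$. It acts faithfully on the geometric generic fibre. This fibre is a terminal Fano variety, hence is rationally connected, and its ground field is abstractly isomorphic to $\CC$. The group $E/E_0\times B/B_0$ acts faithfully on the rationally connected variety $S$.

By the elementary divisor theorem,
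\[
B_0\cong\prod_{i=1}^v\ZZ/q_i,\qquad B/B_0\cong\prod_{i=1}^v\ZZ/(q/q_i)
\]
for some divisors $q_i$ of $q$. Let $q'$ be the least divisor of $q$ with $q'\geqslant\sqrt q$. For every $i$, at least one of $q_i$ and $q/q_i$ is divisible by $q'$. Hence $B_0\supset(\ZZ/q')^{v_0}$ and $B/B_0\supset(\ZZ/q')^{v_1}$ with $v_0+v_1\geqslant v$.

Since $q'>c(n-1)$, the induction hypothesis applies to the fibre and to $S$. Their dimensions add up to $n$, and the ranks of $E_0$ and $E/E_0$ add up to $u$. Adding the resulting inequalities proves the claim.

\medskip
\noindent{\sc Case $\dim S=0$.} Now $X$ is a terminal Fano variety. The abelian group $G$ acts linearly on $V=H^0(X,-mK_X)$. Choose a basis of eigenvectors, and let $\Delta\subset\GL(V)$ be the corresponding diagonal torus. The variety $X\subset\PP(V^*)$ has degree at most $D$, so it is the zero set of the space $I\subset\Sym^DV$ of forms of degree $D$ vanishing on it. Let $H\subset\Delta$ be the stabilizer of $I$. It contains $G$ and preserves $X$.

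The group $H$ is the stabilizer of the line $\bigwedge^eI$ in $\bigwedge^e\Sym^DV$, where $e=\dim I$. It is therefore the common kernel of some ratios of weights of this representation. Since $\dim V\leqslant M$, there are only finitely many possibilities for $H$ as a subgroup of a diagonal torus. So the index $h=[H:H^\circ]$ is bounded in terms of $n$, and we choose $c(n)$ at least as large as this bound.

Let $\TT$ and $T$ be the images of $\Delta$ and $H^\circ$ in the automorphism group of $\PP(V^*)$. Then $G$ embeds into $\TT$, and the torus $T$ contains the $h$-th powers of all elements of $B$. Since $q>h$, these powers form a group of rank $v$. Hence $\tau=\dim T\geqslant v$.

Identify $\TT$ with the complement of the coordinate hyperplanes in $\PP(V^*)$. As $X$ lies in no hyperplane, $X^\circ=X\cap\TT$ is dense in $X$. It is invariant under translations by $T$. Thus $\tau\leqslant n$, and $Y=X^\circ/T\subset\TT/T$ is a rationally connected variety of dimension $n-\tau$.

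The group $E/(E\cap T)$ acts on $Y$ by translations of $\TT/T$, hence faithfully. By Corollary \ref{cor: order}, its rank is at most $2(n-\tau)$. The rank of $E\cap T$ is at most $\tau$. Therefore
\[
v\leqslant\tau\leqslant n,\qquad u\leqslant\tau+2(n-\tau)\leqslant 2n-v.\qedhere
\]
\end{proof}

\section{The classification}\label{sec: classification}

A $2$-group has either $s=0$ or $4\mid d_1$. So Theorem \ref{thm: 2-groups} is contained in cases (a) and (b) of Theorem \ref{thm: general}.

\begin{proof}[Proof of Theorem \ref{thm: general}]
Let $A$ be as in \eqref{eq: invariant factors}. We first prove the implications that hold without any further assumption on $A$.

\medskip
\noindent(3)$\Rightarrow$(1) and (3)$\Rightarrow$(4). Both $\PGL_2(\RR)$ and $\OO(2)$ contain all finite cyclic groups and the group $(\ZZ/2)^2$. Condition (3) means that $s+\lceil b/2\rceil\leqslant n$. So $A$ embeds into $\OO(2)^n$ and into $\PGL_2(\RR)^n$. The latter group acts faithfully on the rational variety $(\PP^1_\RR)^n$.

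\medskip
\noindent(4)$\Rightarrow$(3). Each of the $n$ projections of $A$ to $\OO(2)$ is cyclic or isomorphic to $(\ZZ/2)^2$. Suppose that exactly $t$ of them are cyclic. The subgroup of squares in $A$ has rank $s$ and embeds into a product of $t$ cyclic groups, so $s\leqslant t\leqslant n$. The rank of $A$ is $s+b\leqslant t+2(n-t)$. Adding the two inequalities gives (3).

\medskip
\noindent(1)$\Rightarrow$(2). Take $X=\PP^n_\RR$.

\medskip
\noindent(2)$\Rightarrow$(3). Let $C(n)$ be twice the least common multiple of the odd positive integers not exceeding the constant $c(n)$ of Proposition \ref{prop: large}. Note that $A\subset\Bir(X)\subset\Bir(X_\CC)$. Note also that $A\supset(\ZZ/2)^{s+b}$ if $b>0$. There are three cases.

\smallskip
\noindent{\sc Case $s=0$ or $4\mid d_1$.} The elements of $A$ of order dividing $4$ form a subgroup $(\ZZ/4)^s\times(\ZZ/2)^b$. Corollary \ref{cor: order} over $\RR$ gives $2^{2s+b}\leqslant4^n$, which is (3).

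\smallskip
\noindent{\sc Case $s=1$ and $4\nmid d_1$.} If $b=0$, then (3) holds because $n\geqslant1$. If $b>0$, then $A$ contains $(\ZZ/2)^{b+1}\times\ZZ/p$, where $p$ is an odd prime divisor of $d_1$. Proposition \ref{prop: cyclic} gives $b+1\leqslant2n-1$, which is (3).

\smallskip
\noindent{\sc Case $d_1>C(n)$ and $4\nmid d_1$.} The odd part of $d_1$ exceeds $C(n)/2$, so it is divisible by a prime power $q>c(n)$. Thus $A\supset(\ZZ/q)^s$. If $b=0$, Proposition \ref{prop: large} gives $s\leqslant n$. If $b>0$, the same proposition with $u=s+b$ and $v=s$ gives $2s+b\leqslant2n$.
\end{proof}

Because condition (2) allows arbitrary rationally connected varieties, the result also restricts non-abelian groups.

\begin{cor}
Let $G\subset\Cr_n(\RR)$ be a finite group, and let $N$ be a normal subgroup such that $G/N$ is an abelian $2$-group. Then $G/N$ embeds into $\OO(2)^n$, and hence into $\Cr_n(\RR)$.
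\end{cor}
\begin{proof}
The group $G/N$ acts faithfully on $\RR(x_1,\dots,x_n)^N$, which is the function field of a real rationally connected variety of dimension $n$. Apply Theorem \ref{thm: 2-groups}.
\end{proof}

\end{document}
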